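\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Comparing Cheeger's constants with a moving ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco proved that raising the volume to a sublinear power in Cheeger's problem produces a quantity comparable to a power of the usual Cheeger constant, on every open set. We give a proof of this theorem in a few lines: we intersect a competitor with a ball and integrate with respect to the center. No PDEs and no capacities are involved. In a separate section, we show that the constant produced by this argument is the best possible one. This answers a question raised by Brasco.
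\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Generalized Cheeger's constants}

Let $N\ge 2$ and let $\Omega\subseteq\mathbb{R}^N$ be a non-empty open set. A non-empty open set $E\Subset\Omega$ with smooth boundary will be called {\it admissible}. For $1\le q<N/(N-1)$, we consider
\[
h_q(\Omega)=\inf\left\{\frac{P(E)}{|E|^\frac{1}{q}}\, :\, E \mbox{ admissible}\right\},\qquad \mbox{ where } P(E)=\mathcal{H}^{N-1}(\partial E).
\]
The choice $q=1$ gives the {\it Cheeger constant}. For the minimization problem with $q>1$, see for example \cite{CS} and \cite{PS}. Throughout the paper, we write
\[
c_N=N\,\omega_N^\frac{1}{N}\qquad \mbox{ and }\qquad \theta=N-\frac{N}{q},
\]
where $\omega_N$ is the volume of the unit ball. Thus $1<q<N/(N-1)$ corresponds to $0<\theta<1$.
\par
In this range, the main theorem of Brasco's paper \cite[Theorem 4.1]{Bra} states that
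\begin{equation}
\label{brasco}
c_N^\theta\,\Big(h_1(\Omega)\Big)^{1-\theta}\le h_q(\Omega)\le C\,\Big(h_1(\Omega)\Big)^{1-\theta},
\end{equation}
with an explicit $C=C(N,q)$ and with equality on the left for balls. Nothing is required of $\Omega$, beyond being open.

\subsection{The known proofs}

The lower bound in \eqref{brasco} is immediate from the Isoperimetric Inequality, so all the difficulty is in the upper bound. We are aware of two approaches to it. Both start by identifying $h_q(\Omega)$ with a Poincar\'e-Sobolev constant.
\begin{enumerate}
\item The proof in \cite{Bra} adapts an idea of van den Berg and Bucur \cite{BB}. It takes the $p-$torsion function of a smooth bounded set, for $p>1$, and cuts it off near a maximum point. This calls for boundary regularity, a Caccioppoli inequality, a lower bound on the maximum and a Moser iteration with constants under control as $p\searrow 1$. One then sends $p$ to $1$ and exhausts $\Omega$ by smooth sets.
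\vskip.2cm
\item Alternatively, one proves two-sided estimates for both $h_1(\Omega)$ and $h_q(\Omega)$ in terms of a capacitary inradius. This rests on Maz'ya's Poincar\'e inequalities with capacity, see \cite[Theorem 15.4.1]{Maz} and the more recent treatment by Bozzola and Brasco \cite{BoBr}. The analogous upper bound for $1<p\le N$ is drawn from the same sources in \cite[Section 2.2]{BBP1}.
\end{enumerate}
Since \eqref{brasco} only speaks of perimeters and volumes, we are led to ask:
\begin{equation}
\label{Q1}
\mbox{\it can the upper bound be read off from the definitions of $h_1$ and $h_q$?}
\tag{\bf Q1}
\end{equation}
A second question is left open in \cite[Remarks 1.1 and 4.2]{Bra}:
\begin{equation}
\label{Q2}
\mbox{\it what is the smallest possible constant $C$ in \eqref{brasco}?}
\tag{\bf Q2}
\end{equation}

\subsection{Main results}

We answer both questions.
\begin{enumerate}
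\item {\bf A direct proof}: in Theorem \ref{thm:main} we prove \eqref{brasco} with
\begin{equation}
\label{K}
C=K_\theta\,c_N^\theta,\qquad \mbox{ where } K_\theta=\frac{1}{\theta^\theta\,(1-\theta)^{1-\theta}}\le 2.
\end{equation}
A good competitor $E$ for $h_1$ can be a bad one for $h_q$ only because its volume is too large. We therefore test $h_q$ with the pieces $E\cap B_r(x)$ and integrate in $x$. Fubini's Theorem then gives the result. This settles \eqref{Q1};
\vskip.2cm
\item {\bf Sharpness}: in Theorem \ref{thm:sharp} we show that \eqref{K} can not be lowered, by considering $\mathbb{R}^N$ with a periodic array of small holes. This settles \eqref{Q2}. It is a complement, which plays no role in the proof of \eqref{brasco}.
\end{enumerate}
In particular, the optimal constants on the two sides of \eqref{brasco} differ at most by a factor $2$, in every dimension.

\begin{remark}[Origin of the ideas]
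Averaging over translations is Lieb's method. He used it in \cite{Li} to bound the first eigenvalue of $A\cap(B+x)$, for a suitable $x$, in terms of those of $A$ and $B$, and he treated $L^p$ Poincar\'e constants as well. Our computation is the version of his argument for characteristic functions, where the relevant identities are classical in Integral Geometry (see \cite{Sa}). We carry it out in full and quote no result from these sources. What we have not found in the literature is the observation that it yields \eqref{brasco}, and with the optimal constant. For the easy lower bound, we keep the argument of \cite{Bra}.
\par
The proof of sharpness is guided by a familiar effect from homogenization: many small holes act like a volume term, see Cioranescu and Murat \cite{CM}. The same perforated sets are studied in \cite{BBP2}, in connection with the existence of extremals for $p>1$.
\end{remark}

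\subsection{Plan of the paper}

Section \ref{sec:2} fixes the notation and explains why competitors may have corners. Brasco's theorem is proved in Section \ref{sec:3}, and the reader who only wants this proof can stop there. Section \ref{sec:4} deals with sharpness.

\section{Preliminaries}
\label{sec:2}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and $B_r=B_r(0)$. We use the notation $P(F)=\mathcal{H}^{N-1}(\partial F)$ for every open bounded set $F$, smooth or not. When this is finite, we have $1_F\in BV(\mathbb{R}^N)$ and
\begin{equation}
\label{iso}
c_N\,|F|^\frac{N-1}{N}\le |\nabla 1_F|(\mathbb{R}^N)\le P(F),
\end{equation}
with equalities for balls. The first estimate is the Isoperimetric Inequality \cite[Theorem 14.1]{Mag}. For the second one, see \cite[Proposition 3.62]{AFP}.
\par
The next fact is the usual smoothing of a set by mollification. We include its proof for completeness.

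\begin{lemma}
\label{lm:corners}
Let $1\le q<N/(N-1)$. Every open set $F\Subset\Omega$ satisfies $h_q(\Omega)\,|F|^\frac{1}{q}\le P(F)$.
\end{lemma}

\begin{proof}
We can assume $P(F)<+\infty$. Let $\Sigma\subseteq F$ be compact. A sufficiently fine mollification $u$ of $1_F$ belongs to $C^\infty_0(\Omega)$, equals $1$ on $\Sigma$ and satisfies $\|\nabla u\|_{L^1}\le |\nabla 1_F|(\mathbb{R}^N)\le P(F)$. For $0<t<1$ we have $\Sigma\subseteq\{u>t\}\Subset\Omega$, and almost all these sets are smooth by Sard's Theorem. The Coarea Formula gives
\[
P(F)\ge \int_\Omega|\nabla u|\,dx=\int_0^1 P(\{u>t\})\,dt\ge h_q(\Omega)\,|\Sigma|^\frac{1}{q}.
\]
We conclude by taking the supremum over $\Sigma$.
\end{proof}

\section{Comparison of the constants}
\label{sec:3}

\begin{theorem}
\label{thm:main}
Let $N\ge 2$ and $1<q<N/(N-1)$. For every non-empty open set $\Omega\subseteq\mathbb{R}^N$ we have
\[
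c_N^\theta\,\Big(h_1(\Omega)\Big)^{1-\theta}\le h_q(\Omega)\le K_\theta\,c_N^\theta\,\Big(h_1(\Omega)\Big)^{1-\theta},
\]
where $\theta=N-N/q$ and $K_\theta$ is given by \eqref{K}. Balls give equality in the lower bound.
\end{theorem}

\begin{proof}
{\bf Part 1: upper bound.} Let $E$ be admissible and let $r>0$. The open set $E\cap B_r(x)\Subset\Omega$ has volume at most $|B_r|$, and its boundary lies in $(\partial E\cap\overline{B_r(x)})\cup(E\cap\partial B_r(x))$. By Lemma \ref{lm:corners}, for every $x\in\mathbb{R}^N$ we thus have
\[
h_q(\Omega)\,|E\cap B_r(x)|\le |B_r|^{1-\frac{1}{q}}\,\Big[\mathcal{H}^{N-1}\big(\partial E\cap\overline{B_r(x)}\big)+\mathcal{H}^{N-1}\big(E\cap\partial B_r(x)\big)\Big].
\]
We integrate with respect to $x\in\mathbb{R}^N$. By Fubini's Theorem, $\int \mu(S\pm x)\,dx=\mu(\mathbb{R}^N)\,|S|$ for every finite Borel measure $\mu$ and every Borel set $S$. We apply this to the volume measure on $E$ and to the surface measures on $\partial E$ and $\partial B_r$, and get
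\[
h_q(\Omega)\,|E|\,|B_r|\le |B_r|^{1-\frac{1}{q}}\,\Big[P(E)\,|B_r|+P(B_r)\,|E|\Big].
\]
Since $P(B_r)/|B_r|=N/r$ and $|B_r|^{1-1/q}=(c_N\,r/N)^\theta$, this reads
\[
h_q(\Omega)\le c_N^\theta\,\left(\frac{r}{N}\right)^\theta\,\left(\frac{P(E)}{|E|}+\frac{N}{r}\right).
\]
The choice
\[
\frac{N}{r}=\frac{\theta}{1-\theta}\,\frac{P(E)}{|E|}\qquad \mbox{ gives }\qquad h_q(\Omega)\le K_\theta\,c_N^\theta\,\left(\frac{P(E)}{|E|}\right)^{1-\theta}.
\]
The upper bound follows by taking the infimum over $E$, also when $h_1(\Omega)=0$.
\vskip.2cm\noindent
{\bf Part 2: lower bound.} For every admissible $E$, by \eqref{iso} we have
\begin{equation}
\label{split}
\frac{P(E)}{|E|^\frac{1}{q}}=\left(\frac{P(E)}{|E|^\frac{N-1}{N}}\right)^\theta\,\left(\frac{P(E)}{|E|}\right)^{1-\theta}\ge c_N^\theta\,\Big(h_1(\Omega)\Big)^{1-\theta},
\end{equation}
which proves the lower bound. Finally, let $B$ be a ball and $1\le s<N/(N-1)$. Again by \eqref{iso}, every admissible $E\Subset B$ satisfies
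\[
\frac{P(E)}{|E|^\frac{1}{s}}\ge c_N\,|E|^{\frac{N-1}{N}-\frac{1}{s}}\ge c_N\,|B|^{\frac{N-1}{N}-\frac{1}{s}}=\frac{P(B)}{|B|^\frac{1}{s}}.
\]
Concentric balls invading $B$ show that the last ratio equals $h_s(B)$. We use this for $s=1$ and $s=q$ in the identity in \eqref{split}, written for $E=B$, and get $h_q(B)=c_N^\theta\,(h_1(B))^{1-\theta}$.
\end{proof}

\section{Sharpness of the upper bound}
\label{sec:4}

For $0<\rho<1/2$, we set
\[
\Omega_\rho=\mathbb{R}^N\setminus\bigcup_{z\in\mathbb{Z}^N}\overline{B_\rho(z)}\qquad \mbox{ and }\qquad \sigma_\rho=P(B_\rho)=N\,\omega_N\,\rho^{N-1}.
\]
We also write $Q=(-1/2,1/2)^N$. We will show that, for small $\rho$, a subset of $\Omega_\rho$ must spend a perimeter of about $\sigma_\rho$ per unit volume around the holes, in addition to what the Isoperimetric Inequality prescribes.

\subsection{An isoperimetric inequality for perforated sets}

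We first need an estimate for periodic weights.

\begin{lemma}
\label{lm:periodic}
Let $g:\mathbb{R}^N\to[0,M]$ be measurable and $\mathbb{Z}^N-$periodic, with $\int_Q g\,dx=1$. For every open bounded set $E$ with smooth boundary, we have
\[
\int_E g\,dx\ge |E|-\sqrt{N}\,M\,P(E).
\]
\end{lemma}

\begin{proof}
By periodicity, $\int_Q g(x+y)\,dy=1$ for every $x$. We integrate over $x\in E$ and get
\[
|E|=\int_Q\left(\int_{E+y}g\,dx\right)dy\le \int_E g\,dx+M\,\int_Q|(E+y)\setminus E|\,dy.
\]
It remains to use the standard translation estimate $\|1_{E+y}-1_E\|_{L^1}\le |y|\,|\nabla 1_E|(\mathbb{R}^N)\le |y|\,P(E)$, together with $|y|\le\sqrt{N}$.
\end{proof}

\begin{proposition}
\label{prop:perforated}
For every $0<\delta\le 1/4$ there exists $\rho_0=\rho_0(N,\delta)>0$ such that, if $0<\rho<\rho_0$, every admissible set $E\Subset\Omega_\rho$ satisfies
\begin{equation}
\label{perforated}
P(E)\ge (1-2\,\delta)^N\,\left(\sigma_\rho\,|E|+c_N\,|E|^\frac{N-1}{N}\right).
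\end{equation}
\end{proposition}

\begin{proof}
We set
\[
M=\frac{1}{|B_\delta|},\qquad \eta=\frac{\delta}{\sqrt{N}\,M},\qquad A=\bigcup_{z\in\mathbb{Z}^N}\overline{B_\delta(z)}.
\]
The balls forming $A$ are disjoint, and $M\ge (2\,\delta)^{-N}\ge 2^N$. Since $N\ge 2$, we can choose $0<\rho_0<\delta$ with $\sigma_{\rho_0}\le\delta\,\eta$.
\vskip.2cm\noindent
{\bf Part 1: a reduction.} If $P(E)>\eta\,|E|$, then $\sigma_\rho\,|E|\le\delta\,P(E)$. By \eqref{iso}, the sum in \eqref{perforated} is at most $(1+\delta)\,P(E)$, and we are done because $(1-2\,\delta)^N\,(1+\delta)\le 1$. We can thus suppose that $P(E)\le\eta\,|E|$. In this case
\begin{equation}
\label{weights}
\int_E g\,dx\ge(1-\delta)\,|E|,\qquad \mbox{ for every $g$ as in Lemma \ref{lm:periodic}}.
\end{equation}
{\bf Part 2: perimeter near the holes.} The map $\Pi(x)=\rho\,x/|x|$ is $1-$Lipschitz on $\mathbb{R}^N\setminus B_\rho$, being the projection onto $\overline{B_\rho}$. Let $S=\Pi(\partial E\cap\overline{B_\delta})\subseteq\partial B_\rho$. If $x\in E\cap\overline{B_\delta}$, the segment joining $x$ to $\Pi(x)\notin E$ meets $\partial E$, so that $\Pi(x)\in S$. Hence $E\cap\overline{B_\delta}$ lies in the cone over $S$, and
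\[
\frac{|E\cap\overline{B_\delta}|}{|B_\delta|}\le\frac{\mathcal{H}^{N-1}(S)}{\sigma_\rho}\le\frac{\mathcal{H}^{N-1}(\partial E\cap\overline{B_\delta})}{\sigma_\rho}.
\]
The same holds around each $z\in\mathbb{Z}^N$. We sum over $z$ and use \eqref{weights} with $g=M\,1_A$. This gives
\begin{equation}
\label{near}
\mathcal{H}^{N-1}(\partial E\cap A)\ge\sigma_\rho\,M\,|E\cap A|\ge(1-\delta)\,\sigma_\rho\,|E|.
\end{equation}
{\bf Part 3: perimeter away from the holes.} We collapse each ball of $A$ to its center, by means of the map
\[
\Phi(x)=z+\frac{(|x-z|-\delta)_+}{1-2\,\delta}\,\frac{x-z}{|x-z|},\qquad \mbox{ if } 0<|x-z|<\frac{1}{2} \mbox{ for some } z\in\mathbb{Z}^N,
\]
with $\Phi(x)=x$ at all other points. This map is continuous. In each $B_{1/2}(z)$, it stretches radial directions at most by $L=1/(1-2\,\delta)\le 2$ and tangential directions at most by $1$. Thus $\Phi$ is $L-$Lipschitz on $\mathbb{R}^N$. It is also a homeomorphism from $\mathbb{R}^N\setminus A$ onto $\mathbb{R}^N\setminus\mathbb{Z}^N$. Therefore $G=\Phi(E\setminus A)$ is open and bounded, with $\partial G\subseteq\Phi(\partial E\setminus A)\cup\mathbb{Z}^N$. Since $\mathcal{H}^{N-1}(\mathbb{Z}^N)=0$, we get
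\[
P(G)\le L^{N-1}\,\mathcal{H}^{N-1}(\partial E\setminus A).
\]
The Jacobian $g=|\det D\Phi|$ is periodic, vanishes almost everywhere on $A$ and is bounded by $L^N\le M$. By a change of variables, $\int_Q g\,dx=|\Phi(Q\setminus A)|=|Q\setminus\{0\}|=1$. We can then use \eqref{weights}, which gives
\[
|G|=\int_E g\,dx\ge(1-\delta)\,|E|.
\]
By applying \eqref{iso} to $G$, we obtain
\begin{equation}
\label{far}
\mathcal{H}^{N-1}(\partial E\setminus A)\ge(1-2\,\delta)^{N-1}\,c_N\,|G|^\frac{N-1}{N}\ge(1-2\,\delta)^N\,c_N\,|E|^\frac{N-1}{N}.
\end{equation}
The sum of \eqref{near} and \eqref{far} yields \eqref{perforated}.
\end{proof}

\subsection{The optimal constant}

\begin{theorem}
\label{thm:sharp}
Let $N\ge 2$ and $1<q<N/(N-1)$. Then
\[
\lim_{\rho\searrow 0}\frac{h_q(\Omega_\rho)}{\big(h_1(\Omega_\rho)\big)^{1-\theta}}=K_\theta\,c_N^\theta.
\]
In particular, both constants in Theorem \ref{thm:main} are optimal.
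\end{theorem}

\begin{proof}
Let $0<\delta\le 1/4$ and $0<\rho<\rho_0(N,\delta)$. By \eqref{perforated} we have $h_1(\Omega_\rho)>0$, so the ratio is well defined. The weighted inequality between arithmetic and geometric means gives $a+b\ge K_\theta\,a^{1-\theta}\,b^\theta$, for $a,b\ge 0$. We apply it to the sum in \eqref{perforated} and recall that $1-\theta/N=1/q$. This yields
\begin{equation}
\label{hq}
h_q(\Omega_\rho)\ge(1-2\,\delta)^N\,K_\theta\,c_N^\theta\,\sigma_\rho^{1-\theta}.
\end{equation}
Next, take $\rho<s<1/2$ and an integer $k\ge 1$. By Lemma \ref{lm:corners} for $h_1$, with $F=(-1/2,k-1/2)^N\cap\Omega_s\Subset\Omega_\rho$, we have
\[
h_1(\Omega_\rho)\le\frac{2\,N\,k^{N-1}+k^N\,\sigma_s}{k^N\,(1-|B_s|)}.
\]
We let $k\to\infty$ and $s\searrow\rho$, and get $\sigma_\rho\ge(1-|B_\rho|)\,h_1(\Omega_\rho)$. Together with \eqref{hq}, this shows that
\[
\liminf_{\rho\searrow 0}\frac{h_q(\Omega_\rho)}{\big(h_1(\Omega_\rho)\big)^{1-\theta}}\ge(1-2\,\delta)^N\,K_\theta\,c_N^\theta.
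\]
Here $\delta$ is arbitrarily small, while the ratio never exceeds $K_\theta\,c_N^\theta$ by Theorem \ref{thm:main}. The conclusion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BB} M. van den Berg, D. Bucur, On the torsion function with Robin or Dirichlet boundary conditions, J. Funct. Anal., {\bf 266} (2014), 1647--1666.

\bibitem{BoBr} F. Bozzola, L. Brasco, Capacitary inradius and Poincar\'e-Sobolev inequalities, arXiv:2405.19786 (2024).

\bibitem{Bra} L. Brasco, Beyond Cheeger's constant, arXiv:2404.03941 (2024).

\bibitem{BBP1} L. Brasco, L. Briani, F. Prinari, Extremals for Poincar\'e-Sobolev sharp constants in Steiner symmetric sets, arXiv:2505.11084 (2025).

\bibitem{BBP2} L. Brasco, L. Briani, F. Prinari, Extremals for sharp Poincar\'e-Sobolev inequalities: periodically perforated sets and beyond, arXiv:2511.20260 (2025).

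\bibitem{CS} M. Caroccia, G. Saracco, Isoperimetric sets and $p-$Cheeger sets are in bijection, J. Geom. Anal., {\bf 33} (2023), Paper No. 129.

\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in {\it Topics in the mathematical modelling of composite materials}, Birkh\"auser, 1997, 45--93.

\bibitem{Li} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math., {\bf 74} (1983), 441--448.

\bibitem{Mag} F. Maggi, {\it Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Maz} V. Maz'ya, {\it Sobolev spaces, with applications to elliptic partial differential equations}, second edition, Springer, 2011.

\bibitem{PS} A. Pratelli, G. Saracco, On the generalized Cheeger problem and an application to 2d strips, Rev. Mat. Iberoam., {\bf 33} (2017), 219--237.

\bibitem{Sa} L. A. Santal\'o, {\it Integral geometry and geometric probability}, Addison-Wesley, 1976.

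\end{thebibliography}

\end{document}
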